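# An Asymptotic Hurwitz–Radon Theorem over Arbitrary Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a sequence of sums-of-squares formulas of sizes $[r,s,n]$, with $s\to\infty$ and $n/s\to1$, must have $r=s^{o(1)}$. This holds over every field of characteristic other than $2$. More generally, a matrix of linear forms whose square is a nondegenerate quadratic form, up to an error of relative rank $o(1)$, has superpolynomial size. The proof converts such a matrix into a long graded module on which the Clifford relations hold exactly.

## 1. Introduction

The main results are theorem 5, which bounds from below the size of a matrix satisfying the Clifford relation up to an error of small rank, and theorem 6, which applies this to Hurwitz's problem. A *sums-of-squares formula of size $[r,s,n]$* over a field $F$ of characteristic not $2$ is an identity
$$(x_1^2+\dots+x_r^2)(y_1^2+\dots+y_s^2)=z_1^2+\dots+z_n^2$$
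in which the $z_i$ are bilinear in $x$ and $y$. Write $r*_Fs$ for the least possible $n$. We show that, for every such field and every integer $t\ge1$,
$$r*_Fs\ \ge\ \min\Big\{(1+49^{-t})\,s,\ \ \tfrac14\big(r/4t\big)^{t/2}\Big\}.$$

Hurwitz and Radon [Hur23, Rad22] solved the case $n=s$, where $r\le 2\log_2s+2$. Small fixed values of $n-s$ have also been treated; see [LY87] and the book [Sha00]. The question considered here is whether $r$ can grow like a power of $s$ once $n=s$ is relaxed to $n=(1+o(1))s$. The inequality above shows that it cannot.

The general lower bounds known to us over arbitrary fields are those of Dugger and Isaksen and their refinements, obtained from motivic cohomology, algebraic $K$-theory and étale homotopy [DI05, DI07, DI08]. They are algebraic versions of obstructions to nonsingular real bilinear maps, and they impose no condition once $n\ge r+s-1$. They therefore allow $n/s\to 1$ whenever $r=o(s)$. For $s=r^{10}$, say, they give at best $n-s\ge r-1$, whereas we obtain $n-s\ge c\,r^{10}$ with $c>0$.

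The field matters. Hrubeš, Wigderson and Yehudayoff proved $n=\Omega(r^{6/5})$ for formulas of size $[r,r,n]$ with integer coefficients [HWY13]. However, Zhang and Zhu have shown that the admissible sizes depend on the base field [ZZ26], and over $\mathbb C$ there are unexpectedly short formulas. Hrubeš found $r*_{\mathbb C}r=O(r^{1.62})$ [Hru24], and the exponent has since been lowered to $\sqrt2+o(1)$ [ETH26, Theorem 35]. Our argument uses neither integrality nor positivity, and its chief interest lies over $\mathbb C$ and in positive characteristic.

We work with truncated graded modules over a Clifford algebra, which we call chains. Proposition 1 shows that a long chain of nonzero rank must be large, by a rank argument of the kind introduced by Nisan [Nis91]. Proposition 4 lengthens a chain by gluing it to a shifted copy of itself, in the manner of Grothendieck's *extensions panachées* [Gro72, IX.9.3]. The obstruction to gluing is a quadratic map of small rank, and proposition 3 removes it by Taylor expansion at a general point. This last device is related to the derivative complex of Green and Lazarsfeld [GL87], and to arguments on maps of bounded rank by Flanders [Fla62] and by Cohen and Moshkovitz [CM23].

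Each lengthening multiplies the error by a constant, so the method requires $n/s$ to be close to $1$. It does not give a superpolynomial bound on $s$ at a fixed ratio $n/s>1$. Nor does it give the bound $r*_{\mathbb C}r\ge r^{1+c}$ sought in [HWY11].

## 2. Preliminaries

Fix a field $F$, a vector space $W$ of dimension $r$, and a quadratic form $q$ on $W$ whose polar form
$$\langle x,y\rangle=q(x+y)-q(x)-q(y)$$
is nondegenerate. Characteristic $2$ is allowed until theorem 6. The hypotheses of both theorems are preserved by field extension, so we assume that $F$ is infinite.

All vector spaces are finite-dimensional. If a linear map $M(x)$ depends polynomially on $x\in W$, its *rank* means its rank over the function field $F(W)$.

**Definition.** A *linear complex* is a graded vector space $P$ with an endomorphism $d(x)$ of degree $1$, linear in $x\in W$, such that $d(x)^2=0$.

In a linear complex, $d(x)$ and $d(y)$ anticommute. A *subcomplex* is a graded subspace stable under every $d(x)$.

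**Definition.** A *chain of length $k$* is a graded vector space $V=V_0\oplus\dots\oplus V_k$ with endomorphisms $L$ and $d(x)$ of degree $1$, the latter linear in $x\in W$, such that
$$L\,d(x)=d(x)L,\qquad d(x)^2=q(x)L^2.$$
Its *rank* and *width* are
$$\sigma(V)=\operatorname{rank}(L^k:V_0\to V_k),\qquad w(V)=\max_m\dim V_m .$$

Polarization gives, in any chain,
$$d(x)d(y)+d(y)d(x)=\langle x,y\rangle L^2. \tag{1}$$
For $0\le m<k$, the map $L_m:V_m\to V_{m+1}$ has rank at least $\sigma(V)$. Hence
$$\dim\ker L_m\le w(V)-\sigma(V),\qquad \dim\operatorname{coker}L_m\le w(V)-\sigma(V). \tag{2}$$

## 3. The Width of a Chain

**Proposition 1.** *Let $t\ge1$. If $V$ is a chain of length $2t$ and $\sigma(V)>0$, then $w(V)\ge(r/4t)^{t/2}$.*

*Proof.* Since $w(V)\ge1$, we may assume that $r\ge4t$. The space $W$ is an orthogonal sum of nondegenerate lines or, in characteristic $2$, of nondegenerate planes. It therefore contains pairwise orthogonal nondegenerate subspaces $W_1,\dots,W_t$, each of dimension $\rho=2\lfloor r/2t\rfloor\ge r/2t$.

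Choose $v\in V_0$ and $\lambda\in V_{2t}^*$ with $\lambda L^{2t}v=1$. For $x_p,y_p\in W_p$, equation (1) gives
$$\prod_{p=1}^t\langle x_p,y_p\rangle=\lambda\prod_{p=1}^t\big(d(x_p)d(y_p)+d(y_p)d(x_p)\big)\,v .$$
Expand the right side into $2^t$ terms, indexed by the set $S$ of those $p$ for which $d(x_p)$ stands to the left of $d(y_p)$.

Operators belonging to different subspaces $W_p$ anticommute, by (1). In the term indexed by $S$ we may thus move the $d(x_p)$ with $p\in S$ to the far left, and the remaining $d(x_p)$ to the far right. We obtain
$$\prod_{p=1}^t\langle x_p,y_p\rangle=\sum_{S}\pm\,\lambda\Big(\prod_{p\in S}d(x_p)\Big)\,d(y_1)\cdots d(y_t)\,\Big(\prod_{p\notin S}d(x_p)\Big)v, \tag{3}$$
where each sign depends only on $S$.

Regard both sides as bilinear forms on $W_1\otimes\dots\otimes W_t$, with arguments $x_1\otimes\dots\otimes x_t$ and $y_1\otimes\dots\otimes y_t$. The left side has rank $\rho^t$. The term indexed by $S$ depends on its second argument only through
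$$d(y_1)\cdots d(y_t)\in\operatorname{Hom}(V_{t-|S|},V_{2t-|S|}),$$
so it has rank at most $w(V)^2$. Therefore $\rho^t\le2^tw(V)^2$, which proves the claim. ∎

## 4. Quadratic Maps of Linear Complexes

We first record a standard fact.

**Lemma 2.** *Let $M:P\to Q$ be a map of degree $2$ between cochain complexes over a field, with $dM=Md$. Suppose that every component $P_m\to Q_{m+2}$ has rank at most $e$. Then there are a graded space $K$, with $\dim K_m\le e$ for all $m$, and maps $\beta:P\to K$, $\alpha:K\to Q$ and $\theta:P\to Q$ of degree $1$, such that*
$$\beta d=0,\qquad d\alpha=0,\qquad M=\alpha\beta+d\theta+\theta d .$$
*Moreover $K_m=0$ whenever $P_{m-1}=0$ or $Q_{m+1}=0$.*

*Proof.* Complexes over a field split. Thus there are maps $i:H(P)\to P$ and $p:P\to H(P)$ of degree $0$, and $h:P\to P$ of degree $-1$, with
$$di=0,\qquad pd=0,\qquad 1=ip+dh+hd.$$
Choose $i',p',h'$ in the same way for $Q$. Then
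$$M=i'(p'Mi)p+d\theta+\theta d,\qquad\text{where }\theta=Mh+h'Mip .$$
Let $K_m$ be the image of $p'Mi:H^{m-1}(P)\to H^{m+1}(Q)$. Take $\beta=p'Mip$, and let $\alpha$ be the restriction of $i'$. ∎

Applied over $F(W)$, the lemma produces maps that are rational in $x$. They can be replaced by maps that are linear in $x$, at the cost of passing to a subcomplex and a quotient complex.

**Proposition 3.** *Let $P$ and $Q$ be linear complexes. Let $M(x):P\to Q$ be a map of degree $2$ whose entries are quadratic forms in $x$. Suppose that $d(x)M(x)=M(x)d(x)$, and that every component of $M$ has rank at most $e$.*

*Then there are a subcomplex $P^\sharp\subset P$, a quotient complex $Q^\flat$ of $Q$, a graded space $K$, and maps of degree $1$*
$$\beta(x):P^\sharp\to K,\qquad\alpha(x):K\to Q^\flat,\qquad\theta(x):P^\sharp\to Q^\flat,$$
*all linear in $x$, with the following properties.*

1. *We have $\beta(x)d(x)=0$ and $d(x)\alpha(x)=0$. As maps $P^\sharp\to Q^\flat$,*
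$$M(x)=\alpha(x)\beta(x)+d(x)\theta(x)+\theta(x)d(x).$$
2. *We have $\dim K_m\le e$, and $K_m=0$ whenever $P_{m-1}=0$ or $Q_{m+1}=0$.*
3. *For every $m$,*
$$\dim P_m-\dim P^\sharp_m\le\dim P_{m+1}+e,\qquad \dim Q_m-\dim Q_m^\flat\le\dim Q_{m-1}+e.$$

*Proof.* Apply lemma 2 over $F(W)$, and choose a homogeneous basis of the intermediate space. We obtain a graded $F$-vector space $K$ satisfying property 2, and matrices of rational functions $\hat\alpha,\hat\beta,\hat\theta$ with
$$\hat\beta d=0,\qquad d\hat\alpha=0,\qquad M=\hat\alpha\hat\beta+d\hat\theta+\hat\theta d. \tag{4}$$
Since $F$ is infinite, there is a point $x_0\in W$ at which all their entries are regular. With $u$ a formal variable, expand
$$\hat\beta(x_0+ux)=\beta_0+u\,\beta_1(x)+u^2\beta_2(x)+\cdots,$$
and likewise $\hat\alpha$ and $\hat\theta$. The coefficient of $u^i$ is a homogeneous polynomial of degree $i$ in $x$. Put $d_0=d(x_0)$, so that $d(x_0+ux)=d_0+u\,d(x)$.

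The coefficients of $u$ and $u^2$ in the first two identities of (4) give
$$\beta_0d(x)=-\beta_1(x)d_0,\qquad\beta_1(x)d(x)=-\beta_2(x)d_0, \tag{5}$$
$$d(x)\alpha_0=-d_0\alpha_1(x),\qquad d(x)\alpha_1(x)=-d_0\alpha_2(x). \tag{6}$$
Since $M$ is quadratic, the coefficient of $u^2$ in $M(x_0+ux)$ is $M(x)$ itself. The third identity therefore gives
$$\begin{aligned}M(x)={}&\alpha_1(x)\beta_1(x)+d(x)\theta_1(x)+\theta_1(x)d(x)\\&+\big[\alpha_2(x)\beta_0+\theta_2(x)d_0\big]+\big[\alpha_0\beta_2(x)+d_0\theta_2(x)\big].\end{aligned}\tag{7}$$

Define
$$P^\sharp=\ker d_0\cap\ker\beta_0,\qquad Q^\flat=Q/(d_0Q+\alpha_0K).$$
The operator $d(x)$ anticommutes with $d_0$. Together with the first identity of (5), this shows that $P^\sharp$ is a subcomplex. Together with the first identity of (6), it shows that $d_0Q+\alpha_0K$ is a subcomplex. Property 3 follows from the definitions.

Let $\alpha,\beta,\theta$ be the maps induced by $\alpha_1,\beta_1,\theta_1$. The second identities of (5) and (6) give $\beta(x)d(x)=0$ on $P^\sharp$ and $d(x)\alpha(x)=0$ in $Q^\flat$. In (7), the first bracket vanishes on $P^\sharp$ and the second has zero image in $Q^\flat$. This proves property 1. ∎

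## 5. Lengthening a Chain

**Proposition 4.** *Let $V$ be a chain of length $k\ge1$ with $w(V)-\sigma(V)\le e$. If $k=1$, suppose in addition that $V_0=V_1$, that $L:V_0\to V_1$ is the identity, and that the square matrix $\Gamma(x)=d(x)|_{V_0}$ satisfies $\operatorname{rank}(\Gamma(x)^2-q(x))\le e$. Then there is a chain $\tilde V$ of length $k+1$ with*
$$\sigma(\tilde V)\ge\sigma(V)-4e,\qquad w(\tilde V)\le w(V)+2e .$$

*Proof.* We glue $V$ to its shift, identify the failure of the Clifford relation, and correct it.

**The gluing.** Let $V'$ be the shifted copy of $V$ with $V'_m=V_{m-1}$, and let $\tau:V\to V'$ be the identity, regarded as a map of degree $1$. The operator $L$ defines a map $\phi:V'\to V$ of degree $0$ which commutes with $d(x)$ and $L$. We have $\phi\tau=L$ on $V$ and $\tau\phi=L$ on $V'$. Put
$$P=\operatorname{coker}\phi,\qquad I=\operatorname{im}\phi,\qquad Q=\ker\phi .$$
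These are concentrated in degrees $[0,k]$, $[1,k]$ and $[1,k+1]$ respectively. Since $L$ acts as zero on $P$ and on $Q$, both are linear complexes. By (2),
$$\dim P_m\le e\quad(m\ge1),\qquad\dim Q_m\le e\quad(m\le k). \tag{8}$$

Choose graded vector space splittings $V=P\oplus I$ and $V'=I\oplus Q$, where in the second we identify $V'/Q$ with $I$ by $\phi$. On $V$ and $V'$ the operator $d(x)$ takes the respective forms
$$\begin{pmatrix}d_P&0\\a&d_I\end{pmatrix},\qquad\begin{pmatrix}d_I&0\\b&d_Q\end{pmatrix}.$$
All entries are linear in $x$. The two entries $d_I$ agree because $\phi$ commutes with $d(x)$.

Let $G=P\oplus I\oplus Q$, with projection $\pi:G\to V$ and inclusion $j:V'\to G$, so that $\pi j=\phi$. Define endomorphisms of $G$ of degree $1$ by
$$g(x)=\begin{pmatrix}d_P&0&0\\a&d_I&0\\0&b&d_Q\end{pmatrix},\qquad\Lambda=j\tau\pi .$$
They satisfy
$$\pi g(x)=d(x)\pi,\qquad g(x)j=j\,d(x),\qquad\pi\Lambda=L\pi,\qquad\Lambda j=jL. \tag{9}$$
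In particular $\Lambda g(x)=j\tau\,d(x)\,\pi=g(x)\Lambda$. Also
$$\Lambda^{k+1}=j\tau L^k\pi. \tag{10}$$
Since $G_0=P_0=V_0$ and $G_{k+1}=Q_{k+1}=V_k$, equation (10) shows that $\Lambda^{k+1}:G_0\to G_{k+1}$ has rank $\sigma(V)$.

**The obstruction.** Consider the operator $g(x)^2-q(x)\Lambda^2$. By (9) and the relation in $V$, it vanishes on $jV'=I\oplus Q$ and has image in $\ker\pi=Q$. It is therefore given by a map
$$M(x):P\to Q$$
of degree $2$, quadratic in $x$. Since the operator commutes with $g(x)$, we have $d_QM=Md_P$.

Every component $P_m\to Q_{m+2}$ of $M$ has rank at most $e$. For $m\ge1$ this follows from the first bound in (8). For $m=0$ and $k\ge2$ it follows from the second. For $m=0$ and $k=1$ the component is $\Gamma(x)^2-q(x)$, and the bound is our hypothesis.

**The correction.** Apply proposition 3 to $M$, obtaining $P^\sharp,Q^\flat,K,\alpha,\beta,\theta$. The space $K$ is concentrated in degrees $[1,k]$.

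The operator $g(x)$ acts on the subquotient $P^\sharp\oplus I\oplus Q^\flat$ of $G$. So does $\Lambda$, because it kills $Q$ and has image in $I\oplus Q$. Put
$$\tilde V=P^\sharp\oplus I\oplus K\oplus Q^\flat .$$
Extend $g(x)$ and $\Lambda$ by zero on $K$, and define
$$\tilde L=\Lambda,\qquad\tilde d(x)=\begin{pmatrix}d_P&0&0&0\\a&d_I&0&0\\\beta&0&0&0\\-\theta&b&-\alpha&d_Q\end{pmatrix}.$$

The difference $\tilde d(x)-g(x)$ vanishes on $I\oplus Q^\flat$, which contains the image of $\Lambda$. Its own image lies in $K\oplus Q^\flat$, which $\Lambda$ kills. Hence $\tilde d(x)$ commutes with $\tilde L$.

On multiplying matrices, we find that $\tilde d(x)^2-q(x)\tilde L^2$ has at most three nonzero blocks:
$$\beta d_P:P^\sharp\to K,\qquad-d_Q\alpha:K\to Q^\flat,\qquad M-\alpha\beta-d_Q\theta-\theta d_P:P^\sharp\to Q^\flat .$$
All three vanish by proposition 3. Thus $\tilde V$ is a chain of length $k+1$.

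**The dimensions.** For $1\le m\le k$, proposition 3 and (8) give
$$\dim\tilde V_m\le\dim V_m+\dim K_m+\dim Q_m\le w(V)+2e .$$
The space $\tilde V_0=P_0^\sharp$ is a subspace of $V_0$ of codimension at most $\dim P_1+e\le2e$. The space $\tilde V_{k+1}=Q^\flat_{k+1}$ is the quotient of $V_k$ by a subspace of dimension at most $\dim Q_k+e\le2e$. This proves the bound on the width.

Finally, $\tilde L^{k+1}$ is obtained from the map (10), of rank $\sigma(V)$, by restricting to $\tilde V_0$ and projecting to $\tilde V_{k+1}$. Its rank is therefore at least $\sigma(V)-4e$. ∎

## 6. The Lower Bounds

**Theorem 5.** *Let $q$ be a quadratic form in $r$ variables, with nondegenerate polar form, over any field. Let $\Gamma(x)$ be an $N\times N$ matrix of linear forms, where $N\ge1$, and let $t\ge1$ be an integer. If*
$$\operatorname{rank}\big(\Gamma(x)^2-q(x)I_N\big)\le49^{-t}N,$$
*then $N\ge\frac12(r/4t)^{t/2}$.*

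*Proof.* Put $e_k=7^{k-1}\cdot49^{-t}N$. Let $V^{(1)}$ be the chain of length $1$ with $V_0=V_1=F^N$, in which $L$ is the identity $V_0\to V_1$ and $d(x)$ is $\Gamma(x):V_0\to V_1$. The defining relations hold for reasons of degree. Its rank and width both equal $N$, and it satisfies the hypotheses of proposition 4 with $e=e_1$.

Given a chain $V^{(k)}$ satisfying these hypotheses with $e=e_k$, the proposition produces a chain $V^{(k+1)}$ of length $k+1$ with
$$w(V^{(k+1)})-\sigma(V^{(k+1)})\le e_k+2e_k+4e_k=e_{k+1}.$$
We may therefore continue to length $2t$. Since
$$\sum_{k=1}^{2t-1}e_k\le\frac{7^{2t-1}}{6}\cdot49^{-t}N=\frac N{42},$$
we have
$$\sigma(V^{(2t)})\ge N-\frac{4N}{42}>0,\qquad w(V^{(2t)})\le N+\frac{2N}{42}\le2N.$$
The result now follows from proposition 1. ∎

**Remark.** It is essential that the rank be taken at the generic point of $W$. A bound for each pair of generators separately would not suffice. To see this, fix an even integer $a$ and anticommuting complex involutions $\gamma_1,\dots,\gamma_a$ of size $2^{a/2}$. A random choice gives words $c_1,\dots,c_r\in\{1,\dots,a\}^\ell$, with $\ell=O(a\log r)$, any two of which agree in at most $2\ell/a$ places. The involutions $\Gamma_i=\bigoplus_{h=1}^\ell\gamma_{c_i(h)}$ have size $N=O_a(\log r)$, although $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i$ has rank at most $2N/a$ for all $i\ne j$.

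**Theorem 6.** *Let $F$ be a field of characteristic not $2$, and let $t\ge1$ be an integer. If there is a sums-of-squares formula of size $[r,s,n]$ over $F$ with $n\le(1+49^{-t})s$, then*
$$n\ge\tfrac14(r/4t)^{t/2}.$$

*Proof.* Write $z=A(x)y$, where $A(x)$ is an $n\times s$ matrix of linear forms, and put $q(x)=\sum x_i^2$. The formula says that $A(x)^TA(x)=q(x)I_s$. Over the function field, $AA^T/q$ is then an idempotent of rank $s$. In particular $s\le n$.

The matrix
$$\Gamma(x)=\begin{pmatrix}0&A(x)^T\\A(x)&0\end{pmatrix}$$
has size $N=n+s\le2n$, and
$$\Gamma^2-qI_N=0\oplus(AA^T-qI_n)$$
has rank $n-s\le49^{-t}N$. Theorem 5 gives $2n\ge\frac12(r/4t)^{t/2}$. ∎

The same bound holds for compositions of arbitrary nondegenerate quadratic forms of dimensions $r,s,n$, since these become sums-of-squares formulas over the algebraic closure.

**Corollary 6.1.** *Let $C>0$, and put $t=\lfloor2C\rfloor+1$. There is an integer $r_0$, depending only on $C$, such that*
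$$r*_Fs>(1+49^{-t})\,s$$
*for all $r\ge r_0$, all $1\le s\le r^C$, and all fields $F$ of characteristic not $2$.*

*Proof.* Otherwise theorem 6 gives $\frac14(r/4t)^{t/2}\le2r^C$. This fails for large $r$, because $t/2>C$. ∎

**Corollary 6.2.** *Suppose that formulas of sizes $[r_i,s_i,n_i]$ exist over fields $F_i$ of characteristic not $2$, and that $s_i\to\infty$ and $n_i/s_i\to1$. Then $\log r_i/\log s_i\to0$.*

*Proof.* Fix $t$. For all large $i$, theorem 6 applies and gives $r_i\le4t\,(8s_i)^{2/t}$. Hence $\limsup\log r_i/\log s_i\le2/t$, and $t$ is arbitrary. ∎
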